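# Exact long-time dynamics of coupled $D$-dimensional Stuart-Landau oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of two diffusively coupled Stuart-Landau oscillators of equal radius in any dimension $D\ge3$, for arbitrary rotation bivectors and every coupling strength. From almost every initial condition the amplitudes become equal, and the trajectory converges to an explicit solution selected by the rightmost eigenvalues of one $2D\times2D$ matrix. This excludes chaotic attractors and gives exact criteria for amplitude death, oscillation death and phase locking. In $D=3$ we obtain in closed form a transition that had been located numerically, and show that it is degenerate. We also treat networks of any size. Oscillators with a common bivector synchronize in phase almost globally on every connected graph. When the coupling breaks rotational symmetry and leaves each oscillator an uncoupled invariant subspace, a Lyapunov function proves partial synchronization, partial amplitude death and partial oscillation death, and determines their basins.

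## I. Introduction

The Stuart-Landau (SL) equation $\dot z=(\varrho+i\omega-|z|^2)z$ describes an oscillator close to a supercritical Hopf bifurcation. Its rotationally covariant extension to $D$ dimensions [1,2] is

$$\dot{\mathbf x}=(\varrho-|\mathbf x|^2)\mathbf x+\mathsf M\mathbf x,\qquad \mathbf x\in\mathbb R^D, \tag{1}$$

where the skew-symmetric matrix $\mathsf M$ represents a bivector of frequencies.

Gogoi, Prasad, Patel, Ramaswamy and Ghoshal [3] surveyed coupled pairs of these oscillators in $D=3$ and $4$. They found locking, drift, multistability and several partial forms of quenching. For nonidentical oscillators their analysis is carried out on special invariant subspaces, and the remaining phase diagrams are numerical. Their treatment of symmetry-breaking coupling takes the limiting amplitudes as an ansatz.

Earlier analytical work concerns either planar oscillators or infinite populations. Aronson, Ermentrout and Kopell [4] obtained the phase diagram of the planar pair, in which the invariant manifold of equal amplitudes plays a central part; see also Ref. [5]. Millán *et al.* [6] showed that this manifold is stable, and obtained convergence from almost all initial data when the coupling exceeds the growth rate $\varrho$. For planar networks, synchronization theorems confine the initial phases to a half circle [6,7] or require a large spectral gap [8]. In higher dimensions, Zou *et al.* [2] studied linear stability in an infinite, globally coupled population.

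We show here that for $D\ge3$ the long-time problem for the pair can be solved with no assumption on the bivectors or the coupling strength. The equal-amplitude manifold is invariant even when the bivectors do not commute, and on it the flow is linear up to a scalar factor. A volume estimate that is effective precisely for $D>2$ makes this manifold almost globally attracting. We then prove two global theorems for networks, one for each type of coupling considered in Ref. [3].

Section II sets up the model. Sections III and IV treat coupling that preserves and breaks the symmetry, respectively, and Sec. V summarizes the results. Proofs are given in the appendices.

## II. $D$-dimensional Stuart-Landau oscillators

We consider $K$ oscillators,

$$\dot{\mathbf x}_n=(\varrho_n-r_n^2)\mathbf x_n+\mathsf M_n\mathbf x_n+\sum_{m\ne n}\varepsilon_{nm}\mathsf E(\mathbf x_m-\mathbf x_n), \tag{2}$$

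with $r_n=|\mathbf x_n|$, $\varrho_n>0$ and $\mathsf M_n^T=-\mathsf M_n$. The weights $\varepsilon_{nm}=\varepsilon_{mn}\ge0$ define a connected graph, and $\mathsf E$ is symmetric and positive semidefinite. The scalar choice $\mathsf E=\mathsf 1$ preserves SO($D$) covariance.

Since $\frac12\frac{d}{dt}\sum r_n^2\le\sum(\varrho_n-r_n^2)r_n^2$, large balls are forward invariant and all trajectories are bounded. "Almost every" refers to Lebesgue measure. Amplitude death (AD) will mean convergence to the origin, and oscillation death (OD) convergence to a fixed point at which the oscillators differ.

## III. SO($D$) preserving coupling

Take $K=2$, $\mathsf E=\mathsf 1$, $\varrho_1=\varrho_2=\varrho$ and $\varepsilon_{12}=\varepsilon>0$. Write $\mathbf X=(\mathbf x_1,\mathbf x_2)$ and

$$\mathsf B=\begin{pmatrix}\mathsf M_1&\varepsilon\\ \varepsilon&\mathsf M_2\end{pmatrix},\qquad \mathsf J=\begin{pmatrix}\mathsf 1&0\\0&-\mathsf 1\end{pmatrix},\qquad a=\varrho-\varepsilon,\qquad \mathsf A=a+\mathsf B .$$

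In terms of $s=r_1^2+r_2^2$ and $\delta=r_1^2-r_2^2=\mathbf X^T\mathsf J\mathbf X$, the equation of motion is

$$\dot{\mathbf X}=\big(\mathsf A-\tfrac12s-\tfrac12\delta\mathsf J\big)\mathbf X .$$

The matrix $\mathsf{JB}$ is skew-symmetric, so $e^{t\mathsf B}$ preserves the form $\mathbf X^T\mathsf J\mathbf X$. It follows that $\dot\delta=2(a-s)\delta$. With $g(t)=\exp\int_0^ts\,d\tau$ and $\mathbf Z=\sqrt g\,\mathbf X$ we obtain

$$\dot{\mathbf Z}=\big(\mathsf A-\tfrac12\delta\mathsf J\big)\mathbf Z,\qquad \dot g=|\mathbf Z|^2,\qquad \delta=\frac{\delta_0e^{2at}}{g^2}. \tag{3}$$

The cone $\delta=0$ is therefore invariant, and on it

$$\mathbf X(t)=e^{t\mathsf A}\mathbf X_0\Big(1+\int_0^t|e^{\tau\mathsf A}\mathbf X_0|^2d\tau\Big)^{-1/2}. \tag{4}$$

Let $\mathcal V_\nu$ be the real generalized eigenspace of $\mathsf B$ for the eigenvalues with real part $\nu$, and let $\sigma$ be the largest such $\nu$. Because $\mathsf B^T=-\mathsf{JBJ}$, the spectrum is symmetric under $\lambda\to-\lambda$, and $\sigma\ge0$. Invariance of the form, in the limits $t\to\pm\infty$, shows that $\mathcal V_\nu$ and $\mathcal V_{\nu'}$ are $\mathsf J$-orthogonal unless $\nu+\nu'=0$.

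For $\mathbf 0\neq\mathbf v\in\mathcal V_\nu$ with $a+\nu>0$, define

$$\mathbf X_{\mathbf v}(t)=\frac{e^{t\mathsf A}\mathbf v}{\sqrt{Q(e^{t\mathsf A}\mathbf v)}},\qquad Q(\mathbf u)=\int_0^\infty|e^{-\tau\mathsf A}\mathbf u|^2d\tau . \tag{5}$$

This is a linear motion projected radially onto the ellipsoid $Q=1$. It is an exact solution whenever $\mathbf v^T\mathsf J\mathbf v=0$, which is automatic if $\nu\ne0$. Our main result is proved in Appendix A.

**Theorem 1.** *Let $D\ge3$, and let $\mathsf M_1,\mathsf M_2$ be arbitrary skew-symmetric matrices.*

*(a) If $\sigma\le\varepsilon-\varrho$, every trajectory tends to the origin.*

*(b) If $\sigma>\varepsilon-\varrho$, then for almost every initial condition there is a nonzero $\mathbf v\in\mathcal V_\sigma$, with $\mathbf v^T\mathsf J\mathbf v=0$, such that $\mathbf X(t)-\mathbf X_{\mathbf v}(t)\to0$ exponentially. The time average of each $r_n^2$ is $\varrho-\varepsilon+\sigma$. The motion is asymptotically stationary, periodic or quasiperiodic, with frequencies generated by the imaginary parts of the rightmost eigenvalues of $\mathsf B$.*

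In particular, no chaotic attractor has a basin of positive volume. Three cases of (b) occur below.

- If the rightmost eigenvalue is real and simple, the limit is one of two opposite fixed points, with $r_n^2=\varrho-\varepsilon+\sigma$.
- If the rightmost eigenvalues are one simple pair $\sigma\pm i\omega$, there is a single almost globally attracting limit cycle. It is an ellipse, with period $2\pi/\omega$.
- If $\sigma=0$, every nonzero vector of the cone gives a solution (5). There is then a continuum of limiting motions, with up to $D$ frequencies.

### A. Coupled oscillators in $D=3$

Here $\mathsf M_n\mathbf x=\boldsymbol\Omega_n\times\mathbf x$, and we write $\Omega_n=|\boldsymbol\Omega_n|$. With $w=\lambda^2-\varepsilon^2$, the eigenvalues of $\mathsf B$ solve (Appendix B)

$$w^3+(\Omega_1^2+\Omega_2^2)w^2+\big(\Omega_1^2\Omega_2^2+\varepsilon^2|\boldsymbol\Omega_1+\boldsymbol\Omega_2|^2\big)w+\varepsilon^2|\boldsymbol\Omega_1\times\boldsymbol\Omega_2|^2=0. \tag{6}$$

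#### 1. Common eigenvectors

If $\boldsymbol\Omega_1\neq\boldsymbol\Omega_2$ are parallel, $\sigma=\varepsilon$ is a simple eigenvalue, with both oscillators on the common axis $\mathbf e_3$; see Eq. (10) below. For every $\varepsilon>0$, almost every trajectory thus ends at a pole $\mathbf x_1=\mathbf x_2=\pm\sqrt\varrho\,\mathbf e_3$, as observed in Ref. [3].

#### 2. Different eigenvectors

Let the axes be nonparallel, and suppose that $\chi=\varepsilon|\varepsilon^2+\boldsymbol\Omega_1\cdot\boldsymbol\Omega_2|\neq0$. (If $\chi=0$, Eq. (6) has the root $\lambda^2=0$ and reduces to a quadratic.) The largest real eigenvalue $\lambda_0$ is positive, and

$$\sigma^2=\max\{\lambda_0^2,\Gamma\},\qquad \Gamma=\frac14\Big(\frac{2\chi}{\lambda_0}+3\varepsilon^2-\Omega_1^2-\Omega_2^2-\lambda_0^2\Big). \tag{7}$$

This gives the phase diagram. There is AD if $\sigma\le\varepsilon-\varrho$. Otherwise almost every trajectory reaches a limit cycle if $\Gamma>\lambda_0^2$, and OD if $\Gamma<\lambda_0^2$. The two oscillators differ at the fixed point, since an eigenvector with $\mathbf x_1=\mathbf x_2$ would lie along both axes.

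The boundary is elementary when $\Omega_1=\Omega_2=\Omega$. Let $\theta\in(0,\pi)$ be the angle between $\boldsymbol\Omega_1$ and $\boldsymbol\Omega_2$. Outside the AD region, the limit is a cycle for $\cos\theta>F(\varepsilon/\Omega)$ and OD for $\cos\theta<F(\varepsilon/\Omega)$, where

$$F(x)=-\frac13-\frac{16}{27}x^2+\frac{2}{27x}(4x^2-3)_+^{3/2} \tag{8}$$

and $y_+=\max(y,0)$. The function $F$ decreases strictly from $-1/3$ to $-1$. Hence OD requires the axes to be separated by more than the tetrahedral angle $\arccos(-1/3)$.

For $-7/9<\cos\theta<-1/3$ the transition is at

$$\varepsilon_c=\tfrac34\,\Omega\sqrt{-1-3\cos\theta}. \tag{9}$$

The parameters of Fig. 4 of Ref. [3] give $\Omega^2=0.13$ and $\cos\theta=-5/13$. Equation (9) then yields $\varepsilon_c=3\sqrt2/40=0.10606\ldots$, in agreement with the value $0.106$ reported there.

The transition was identified in Ref. [3] as a subcritical Hopf bifurcation, but it is in fact degenerate. At $\varepsilon_c$ a real eigenvalue and a complex pair share the real part $\varepsilon_c/3$, and the ellipsoid $Q=1$ is filled with periodic orbits surrounding the two fixed points. The attracting cycle appears with finite amplitude, and there is no interval of bistability.

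Misalignment can also produce AD. At fixed $\varepsilon$,

$$\lim_{\Omega\to\infty}\sigma=\varepsilon\max\{-\cos\theta,\cos^2(\theta/2)\}<\varepsilon .$$

For each $\theta\in(0,\pi)$ the origin therefore attracts everything if $\varepsilon$, and then $\Omega$, is taken large enough. This is a global two-oscillator counterpart of the AD caused by orientational disorder in Ref. [2].

### B. Coupled oscillators in $D=4$ and higher

#### 1. Common eigenvectors

Commuting bivectors in any dimension have common rotation planes. Let $\bar\omega_j$ and $\Delta_j$ be the mean and the difference of the two signed frequencies in plane $j$. The eigenvalues of $\mathsf B$ are

$$\pm i\bar\omega_j\pm\sqrt{\varepsilon^2-\Delta_j^2/4}, \tag{10}$$

with independent signs, together with $\pm\varepsilon$ if $D$ is odd.

For even $D$, this gives $\sigma=(\varepsilon^2-\Delta^2/4)_+^{1/2}$ with $\Delta=\min_j|\Delta_j|$. Suppose that $\sigma>(\varepsilon-\varrho)_+$ and that the minimum is attained in one plane only. Almost every trajectory then locks in that plane, while all other coordinates tend to zero. This proves the partial AD seen in Ref. [3] and gives its selection rule: the least detuned plane survives.

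For odd $D$ with all $\Delta_j\neq0$, the common axis is selected instead.

#### 2. Distinct eigenvectors

In general, $\det[(\lambda-\mathsf M_1)(\lambda-\mathsf M_2)-\varepsilon^2]$ is the characteristic polynomial of $\mathsf B$. It has degree $D$ in $\lambda^2$, so in $D=4$ the phase diagram reduces to the roots of a quartic.

Weak coupling is controlled by a standard spectral bound. An eigenvector with $\operatorname{Re}\lambda\ne0$ has $|\mathbf x_1|=|\mathbf x_2|$, and hence $|(\lambda-\mathsf M_n)\mathbf x_n|=\varepsilon|\mathbf x_n|$. As $\mathsf M_n$ is normal, $\lambda$ lies within $\varepsilon$ of the spectra of both $\mathsf M_1$ and $\mathsf M_2$.

Thus $\sigma=0$ whenever $2\varepsilon$ is smaller than the distance between these spectra. In that range there is a continuum of limiting motions for $\varepsilon<\varrho$ and AD for $\varepsilon\ge\varrho$, whatever the orientation of the planes.

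### C. Networks with a common bivector

For equal bivectors the restrictions to two oscillators and to equal radii can both be removed (Appendix C).

**Theorem 2.** *Let $D\ge3$, $\mathsf E=\mathsf 1$ and $\mathsf M_n=\mathsf M$ in Eq. (2). For almost every initial condition there is a unit vector $\mathbf u$ such that $\mathbf x_n(t)-r_n^*e^{t\mathsf M}\mathbf u\to0$ for all $n$. Here $(r_n^*)$ is the unique positive solution of*

$$(\varrho_n-r_n^2)r_n+\sum_m\varepsilon_{nm}(r_m-r_n)=0. \tag{11}$$

No condition on the weights or the graph is needed beyond connectedness. Equal radii give complete synchronization. The proof uses the test directions introduced by Markdahl, Thunberg and Gonçalves [9] for consensus on spheres, with an additional argument for vanishing amplitudes.

## IV. Symmetry-breaking coupling

Now let $\mathsf E$ be singular, and allow any $K$, $\varrho_n$ and $\mathsf M_n$. The directions of oscillator $n$ that the coupling never detects form the subspace

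$$\mathcal W_n=\{\mathbf w:\ \mathsf E\mathsf M_n^k\mathbf w=0\text{ for all }k\ge0\}.$$

We assume that $\mathcal W_n\ne\{0\}$ for every $n$. This holds for all the single-variable couplings in $D=3,4$ examined in Ref. [3].

Let $\mathbf w_n$ be the orthogonal projection of $\mathbf x_n$ on $\mathcal W_n$. This subspace is invariant under $\mathsf M_n$ and orthogonal to the range of $\mathsf E$, so

$$\dot{\mathbf w}_n=(\varrho_n-r_n^2)\mathbf w_n+\mathsf M_n\mathbf w_n. \tag{12}$$

Consequently the function $V=\sum_n(\frac12r_n^2-\varrho_n\ln|\mathbf w_n|)$ obeys

$$-\dot V=\mathcal D\equiv\sum_n(\varrho_n-r_n^2)^2+\sum_{n<m}\varepsilon_{nm}(\mathbf x_n-\mathbf x_m)^T\mathsf E(\mathbf x_n-\mathbf x_m). \tag{13}$$

This logarithmic form is modeled on the Volterra function of population dynamics [10]. The role of undetected directions is familiar from linear systems with partial-state coupling [11]. Appendix D derives the following from Eq. (13).

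**Theorem 3.** *If $\mathbf w_n(0)\ne0$ for all $n$, there are vectors $\boldsymbol\xi_n$ such that $\mathbf x_n(t)-e^{t\mathsf M_n}\boldsymbol\xi_n\to0$ exponentially. They satisfy $|\boldsymbol\xi_n|^2=\varrho_n$, and the signal $\mathsf Ee^{t\mathsf M_n}\boldsymbol\xi_n$ is the same for all $n$. The component of $\boldsymbol\xi_n$ in $\mathcal W_n$ is a positive multiple of $\hat{\mathbf w}_n=\mathbf w_n(0)/|\mathbf w_n(0)|$.*

This proves the amplitude ansatz of Ref. [3], on every connected network.

For identical oscillators, equality of the signals means $\boldsymbol\xi_n-\boldsymbol\xi_m\in\mathcal W$. Hence

$$\boldsymbol\xi_n=\mathbf u+\sqrt{\varrho-|\mathbf u|^2}\;\hat{\mathbf w}_n,\qquad \mathbf u\perp\mathcal W,\quad|\mathbf u|^2<\varrho .$$

There is always partial synchronization, and it is complete exactly when the $\hat{\mathbf w}_n$ coincide. If $D=3$ and $\mathcal W$ is the rotation axis, the axial coordinates settle at two opposite values according to their initial signs. This is partial OD.

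Suppose instead that no eigenvalue is shared by all the restrictions of the $\mathsf M_n$ to $\mathcal W_n^\perp$. The common signal is a trigonometric sum whose frequencies belong to each of these spectra, so it vanishes. Then

$$\boldsymbol\xi_n=\sqrt{\varrho_n}\,\hat{\mathbf w}_n .$$

Every detected coordinate dies, which is partial AD, and the limit is known explicitly from the initial condition. If each $\mathcal W_n$ is a line, there are $2^K$ limiting fixed points, selected by the initial signs. For $K=2$ these are the four stable states of Fig. 11 in Ref. [3].

## V. Summary and Discussion

We have obtained global descriptions of coupled SL oscillators in every dimension $D\ge3$. They are collected in Table I.

**Table I.** Limits reached from almost every initial condition. In rows 2 to 4, $\sigma>\varepsilon-\varrho$.

| Coupling | Condition | Limit |
|---|---|---|
| Scalar, $K=2$ | $\sigma\le\varepsilon-\varrho$ | Origin (from all initial conditions) |
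| Scalar, $K=2$ | Simple real rightmost eigenvalue | One of two fixed points |
| Scalar, $K=2$ | Simple complex rightmost pair | Unique limit cycle |
| Scalar, $K=2$ | $\sigma=0$ | Continuum of motions (5) |
| Scalar, any $K$ | Common bivector | Phase synchronization |
| Singular, any $K$ | All $\mathcal W_n\ne\{0\}$ | Free rotations with a common signal |

The proof of Theorem 1 uses only the skew symmetry of $\mathsf{JB}$. It therefore also applies when the off-diagonal blocks of $\mathsf B$ are an arbitrary matrix and its transpose.

Equal radii are essential to the invariance of the cone. Pairs that differ in both radius and bivector remain open, as do larger scalar-coupled networks with different bivectors. Theorem 3 does not cover couplings that detect every direction of an oscillator.

## Appendix A: PROOF OF THEOREM 1

**1. The amplitudes equalize.** If $a\le0$, then $s\ge|\delta|$ gives $\frac{d}{dt}|\delta|\le-2\delta^2$. So $\delta\to0$ on every trajectory.

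For $a>0$ we use a volume argument in the spirit of Rantzer's density criterion [12]. The divergence of the vector field is $2Da-(D+2)s$, so the time-$t$ map has Jacobian determinant $e^{2Dat}g^{-(D+2)}$. On a forward invariant ball $\mathcal B$,

$$\int_{\mathcal B}e^{2Dat}g(t)^{-(D+2)}\,d\mathbf X_0\le\operatorname{vol}\mathcal B .$$

Multiply by $e^{-\eta t}$, with $\eta>0$, and sum over integer $t$. The resulting series has a finite integral, so its terms are bounded for almost every $\mathbf X_0$. As $g$ is increasing and $\eta$ is arbitrary, $\liminf t^{-1}\ln g\ge2Da/(D+2)$. By Eq. (3), almost every trajectory satisfies

$$\limsup_{t\to\infty}\frac{\ln|\delta|}{t}\le-2a\,\frac{D-2}{D+2}<0. \tag{A1}$$

**2. Growth exponents.** We use Perron's theorem [13, Ch. IV]. Let $\dot{\mathbf Z}=(\mathsf A+\mathsf R(t))\mathbf Z$ with $\mathsf R$ continuous, $\mathsf R\to0$ and $\mathbf Z\neq0$. Then $t^{-1}\ln|\mathbf Z|$ converges to the real part $\beta$ of an eigenvalue of $\mathsf A$, and the spectral components belonging to other real parts are $o(|\mathbf Z|)$.

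This applies to Eq. (3) whenever $\delta\to0$. Write $\beta=a+\nu$.

If $\beta\le0$, the trajectory tends to the origin. Indeed, its limit set is compact and invariant, and lies in $\mathcal V_\nu\cap\{\delta=0\}$. By Eq. (4), a point $\mathbf u$ of this set must satisfy $\int_{-\infty}^0|e^{\tau\mathsf A}\mathbf u|^2d\tau\le1$. For $\beta\le0$ the integral diverges unless $\mathbf u=0$.

Under the hypothesis of (a), we have $a\le0$ and $\beta\le a+\sigma\le0$. This proves (a).

In case (b) the linearization at the origin has an eigenvalue with positive real part. The points that converge to the origin then form a null set, by the center-stable manifold theorem [14]. So almost every trajectory has $\delta_0\ne0$, $\delta\to0$ and $\beta>0$. For these,

$$t^{-1}\ln g\to2\beta,\qquad t^{-1}\ln|\delta|\to-\kappa,\qquad\kappa=4\beta-2a .$$

We have $\kappa>0$, trivially if $a\le0$ and by Eq. (A1) if $a>0$.

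**3. Asymptotic form.** The term $\frac12\delta\mathsf J\mathbf Z$ in Eq. (3) is $O(e^{(\beta-\kappa/2)t})$. Apply variation of constants, integrating from infinity on the spaces $\mathcal V_{\nu'}$ with $\nu'\ge\nu$ and from zero on the others. The growth rate of $\mathbf Z$ excludes homogeneous terms with $\nu'>\nu$. Hence, for some $\eta>0$,

$$\mathbf Z=e^{t\mathsf A}\mathbf v+O(e^{(\beta-\eta)t}),\qquad \mathbf 0\ne\mathbf v\in\mathcal V_\nu .$$

On $\mathcal V_\nu$ take the Jordan decomposition $\mathsf A=\beta+\Theta+\mathsf N$, with $\Theta$ semisimple with imaginary spectrum and $\mathsf N$ nilpotent. Let $k<2D$ be the largest integer with $\mathbf v'=\mathsf N^k\mathbf v/k!\ne0$. Then $e^{t\mathsf A}\mathbf v=t^ke^{\beta t}[e^{t\Theta}\mathbf v'+O(1/t)]$. For $t\ge1$ this gives

$$|\mathbf Z|\asymp t^ke^{\beta t},\qquad g\asymp t^{2k}e^{2\beta t}, \tag{A2}$$

where $\asymp$ means that the ratio is bounded above and below by positive constants.

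Integrating $\dot g=|\mathbf Z|^2$ shows that $g/Q(e^{t\mathsf A}\mathbf v)\to1$ exponentially. Hence $\mathbf X-\mathbf X_{\mathbf v}\to0$ exponentially. By homogeneity, $\mathbf X_{\mathbf v}$ is in turn asymptotic to the radial projection of $e^{t\Theta}\mathbf v'$, which is stationary, periodic or quasiperiodic.

The vector $\mathbf v$ lies on the cone. This is automatic for $\nu\neq0$, and for $\nu=0$ we have

$$\mathbf v^T\mathsf J\mathbf v=\lim e^{-2at}\mathbf Z^T\mathsf J\mathbf Z=\lim\delta_0/g=0 .$$

Finally, $t^{-1}\ln g\to2\beta$ and $\delta\to0$ show that each $r_n^2$ has time average $\beta$.

**4. Exponents $\nu<\sigma$ occur only on a null set.** Fix $\nu<\sigma$ with $\beta,\kappa>0$. Let $\mathcal S(\Lambda,b)$ be the closed set of initial points for which

$$|\mathbf X_0|\ge\Lambda^{-1},\qquad\operatorname{dist}(\mathbf X_0,\mathcal V_\nu)\le b,\qquad|\delta_0|\le b,$$

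and, for all $t\ge0$,

$$|\mathbf Z(t)|\le\Lambda(1+t)^{2D}e^{\beta t},\qquad g(t)\ge\Lambda^{-1}e^{2\beta t}.$$

Restarting a trajectory at time $T$ replaces $\mathbf Z(t)$ by $\mathbf Z(T+t)/\sqrt{g(T)}$ and $g(t)$ by $g(T+t)/g(T)$. By Eq. (A2), each trajectory of step 3 with exponent $\nu$ lies in $\mathcal S(\Lambda,b)$ at all large times, for some integer $\Lambda$ and any $b>0$. Preimages of null sets under the flow are null. It thus suffices to show that $\mathcal S(\Lambda,b)$ is null when $b$ is small. Below, $c$ denotes constants that may depend on $\Lambda$ but not on $b$.

Let $\mathsf P$ be the spectral projection onto $\bigoplus_{\nu'>\nu}\mathcal V_{\nu'}$, and choose $\eta>0$ smaller than the gap between $\nu$ and the next larger real part. Take two points of $\mathcal S(\Lambda,b)$ with the same $\delta_0$, marking the second by a prime. Put

$$\boldsymbol\zeta=\mathbf Z-\mathbf Z',\qquad R=\sup_{t\ge0}e^{-(\beta+\eta)t}|\boldsymbol\zeta(t)|<\infty .$$

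Equation (3) gives $|\delta|\le cb\,e^{-\kappa t}$ and

$$|g-g'|\le cR(1+t)^{2D}e^{(2\beta+\eta)t},$$

$$|\delta-\delta'|\le\frac{2b\,e^{2at}|g-g'|}{\min(g,g')^3}\le cbR(1+t)^{2D}e^{(\eta-\kappa)t}.$$

Therefore $\dot{\boldsymbol\zeta}=\mathsf A\boldsymbol\zeta+\mathbf f$, where $\mathbf f=-\frac12\mathsf J[\delta\boldsymbol\zeta+(\delta-\delta')\mathbf Z']$ obeys $|\mathbf f|\le cbRe^{(\beta+\eta)t}$. Since $R<\infty$,

$$\boldsymbol\zeta(t)=e^{t\mathsf A}(1-\mathsf P)\boldsymbol\zeta(0)+\int_0^te^{(t-\tau)\mathsf A}(1-\mathsf P)\mathbf f\,d\tau-\int_t^\infty e^{(t-\tau)\mathsf A}\mathsf P\mathbf f\,d\tau .$$

This yields $R\le c|\boldsymbol\zeta(0)|+cbR$ and $|\mathsf P\boldsymbol\zeta(0)|\le cbR$. For small $b$ we conclude that

$$|\mathsf P(\mathbf X_0-\mathbf X_0')|\le cb\,|\mathbf X_0-\mathbf X_0'|. \tag{A3}$$

Suppose that $\mathcal S(\Lambda,b)$ has positive volume. Away from the origin $\delta$ is a submersion. By Fubini's theorem, the set meets some level hypersurface of $\delta$ in a set of positive area, which has a density point $\mathbf X_0$. Every tangent direction at a density point is a limit of secant directions. So Eq. (A3) implies $|\mathsf P\mathbf y|\le cb|\mathbf y|$ whenever $\mathbf y^T\mathsf J\mathbf X_0=0$.

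If $\operatorname{rank}\mathsf P\ge2$, the range of $\mathsf P$ contains a nonzero such $\mathbf y$. This is a contradiction for small $b$.

If $\operatorname{rank}\mathsf P=1$, then $\sigma$ is a simple eigenvalue and $\nu$ is the next real part. Symmetry of the spectrum gives $\nu\ge0$. The unit eigenvector $\mathbf u=\mathsf P\mathbf u$ is therefore $\mathsf J$-orthogonal to $\mathcal V_\nu$, and $|\mathbf u^T\mathsf J\mathbf X_0|\le b$. The tangent vector

$$\mathbf y=\mathbf u-(\mathbf u^T\mathsf J\mathbf X_0)\,\mathsf J\mathbf X_0/|\mathbf X_0|^2$$

lies within $\Lambda b$ of $\mathbf u$, which is again a contradiction for small $b$.

Thus $\nu=\sigma$ almost everywhere, and (b) follows from step 3. ∎

## Appendix B: THE SPECTRUM IN $D=3$

Put $\Phi=(\lambda-\mathsf M_1)(\lambda-\mathsf M_2)$ and $d=\boldsymbol\Omega_1\cdot\boldsymbol\Omega_2$. Then

$$\det(\lambda-\mathsf B)=\det\Phi-\varepsilon^2\operatorname{tr}\operatorname{adj}\Phi+\varepsilon^4\operatorname{tr}\Phi-\varepsilon^6 .$$

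Using $\operatorname{adj}(\lambda-\mathsf M_n)=\lambda^2+\lambda\mathsf M_n+\boldsymbol\Omega_n\boldsymbol\Omega_n^T$ and $\operatorname{tr}\mathsf M_1\mathsf M_2=-2d$, we find

$$\det\Phi=\lambda^2(\lambda^2+\Omega_1^2)(\lambda^2+\Omega_2^2),\qquad\operatorname{tr}\Phi=3\lambda^2-2d,$$

$$\operatorname{tr}\operatorname{adj}\Phi=3\lambda^4+(\Omega_1^2+\Omega_2^2-2d)\lambda^2+d^2 .$$

Substitution gives Eq. (6).

As a cubic in $u=\lambda^2$, Eq. (6) has roots with sum $3\varepsilon^2-\Omega_1^2-\Omega_2^2$ and product $\chi^2>0$. So there is a largest positive root $\lambda_0^2$. The other two roots $u_\pm$ satisfy $4\Gamma=u_++u_-+2\sqrt{u_+u_-}$.

- If $u_\pm$ are nonreal, then $\Gamma=(\operatorname{Re}\sqrt{u_+})^2$.
- If they are negative, then $\Gamma\le0$.
- If they are positive, then $\Gamma\le\lambda_0^2$.

This proves Eq. (7). The rightmost eigenvalues are a simple nonreal pair when $\Gamma>\lambda_0^2$, and are real when $\Gamma<\lambda_0^2$.

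For equal speeds, Eq. (6) factors as $-q(\lambda)q(-\lambda)$, with

$$q(\lambda)=(\lambda-\varepsilon)^2(\lambda+\varepsilon)+\Omega^2(\lambda+\varepsilon\cos\theta).$$

Let $\alpha_1\ge\alpha_2\ge\alpha_3$ be the real parts of the roots of $q$. They sum to $\varepsilon$. They also lie in $[-\varepsilon,\varepsilon]$, because the symmetric part of $\mathsf B$ has norm $\varepsilon$. Hence $\alpha_1+\alpha_3\ge0$. Equality would make $-\varepsilon$ a root, whereas $q(-\varepsilon)\ne0$. So the rightmost eigenvalues of $\mathsf B$ are the rightmost roots of $q$.

Now $q(\varepsilon/3+y)=y^3+p_1y+p_0$, where

$$p_1=\Omega^2-\tfrac43\varepsilon^2,\qquad p_0=\tfrac{16}{27}\varepsilon^3+\varepsilon\Omega^2(\tfrac13+\cos\theta).$$

The rightmost roots form a nonreal pair if $p_0>2(-p_1/3)_+^{3/2}$. There is a single, simple, real rightmost root if the reverse strict inequality holds. This is the criterion (8). Setting $p_0=0$ with $p_1>0$ gives Eq. (9).

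The function $F$ clearly decreases for $4x^2\le3$. Beyond this point, $F'$ has the sign of

$$(4x^2-3)(8x^2+3)^2-256x^6=-108x^2-27<0 .$$

Expansion at infinity gives $F\to-1$. Finally, as $\Omega\to\infty$, one root of $q$ tends to $-\varepsilon\cos\theta$. The other two are conjugate, with real part tending to $\varepsilon\cos^2(\theta/2)$.

## Appendix C: PROOF OF THEOREM 2

In the frame rotating with $e^{t\mathsf M}$, Eq. (2) is the gradient descent of

$$U=\tfrac14\sum_n(r_n^2-\varrho_n)^2+\tfrac12\sum_{n<m}\varepsilon_{nm}|\mathbf x_n-\mathbf x_m|^2 .$$

Every bounded trajectory of an analytic gradient flow converges to an equilibrium [15]. The points converging to equilibria with a negative Hessian direction form a null set. This follows from the center-stable manifold theorem [14], applied on a countable cover of these equilibria [16].

It remains to classify the equilibria with nonnegative Hessian

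$$H(\mathbf v)=\sum_n\big[k_n|\mathbf v_n|^2+2(\mathbf x_n\cdot\mathbf v_n)^2\big]-\sum_{n\ne m}\varepsilon_{nm}\mathbf v_n\cdot\mathbf v_m,$$

where $k_n=r_n^2-\varrho_n+\sum_m\varepsilon_{nm}$. Write $\mathbf x_n=r_n\mathbf u_n$ with unit vectors $\mathbf u_n$, and let $c_{nm}=\mathbf u_n\cdot\mathbf u_m$. At an equilibrium, $k_nr_n^2=\sum_m\varepsilon_{nm}r_nr_mc_{nm}$.

For $j=1,\dots,D$, take $\mathbf v_n^j=r_n[\mathbf e_j-(\mathbf e_j\cdot\mathbf u_n)\mathbf u_n]$. Since $\sum_j\mathbf v_n^j\cdot\mathbf v_m^j=r_nr_m(D-2+c_{nm}^2)$,

$$\sum_jH(\mathbf v^j)=-\sum_{n\ne m}\varepsilon_{nm}r_nr_m(1-c_{nm})(D-2-c_{nm}).$$

For $D\ge3$, nonnegativity of $H$ forces adjacent nonzero oscillators to be aligned. It also forces $H(\mathbf v^j)=0$, so each $\mathbf v^j$ lies in the kernel of the Hessian.

At a node with $r_n=0$, the kernel equation reads $\sum_m\varepsilon_{nm}\mathbf v_m^j=0$. Taking the scalar product with $\mathbf e_j$ and summing over $j$ gives $(D-1)\sum_m\varepsilon_{nm}r_m=0$. By connectedness, either all the amplitudes vanish or none does. The origin is excluded, since there a constant unit vector $\mathbf v_n$ gives $H=-\sum\varrho_n<0$. So all $\mathbf u_n$ coincide, and the $r_n>0$ solve Eq. (11).

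For uniqueness, let $r$ and $r'$ be positive solutions, and let $n$ maximize $r_n/r_n'$. Then

$$r_n^2-\varrho_n=\sum_m\varepsilon_{nm}\Big(\frac{r_m}{r_n}-1\Big)\le\sum_m\varepsilon_{nm}\Big(\frac{r_m'}{r_n'}-1\Big)=r_n'^2-\varrho_n .$$

Hence $r\le r'$ at every node, and by symmetry $r=r'$. ∎

## Appendix D: PROOF OF THEOREM 3

Collect the oscillators in $\mathbf X\in\mathbb R^{KD}$. Put $\mathsf M=\operatorname{diag}(\mathsf M_n)$ and $h_n=\varrho_n-r_n^2$. Let $\mathsf L$ be the tensor product of the graph Laplacian with $\mathsf E$, so that $\mathcal D=\sum h_n^2+\mathbf X^T\mathsf L\mathbf X$. Constants $c$ may depend on the trajectory.

The trajectory is bounded, so $V$ is bounded below. Equation (13) then shows that $\int_0^\infty\mathcal D\,dt<\infty$ and that every $|\mathbf w_n|$ stays bounded away from zero. In particular, $I(t)=\int_t^{t+1}\mathcal D\,d\tau\to0$.

Define

$$\mathcal Y=\{\mathbf X:\mathsf Le^{\tau\mathsf M}\mathbf X=0\text{ for all }\tau\},\qquad\mathcal M=\{\mathbf X\in\mathcal Y:r_n^2=\varrho_n\text{ for all }n\}.$$

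The subspace $\mathcal Y$ contains $\bigoplus\mathcal W_n$. The set $\mathcal M$ is compact, nonempty and invariant under $e^{t\mathsf M}$. Let $\phi(t)=\operatorname{dist}(\mathbf X(t),\mathcal M)^2$.

We first bound $\phi$ by $I$. Equation (2) gives $|\dot{\mathbf X}-\mathsf M\mathbf X|\le c\sqrt{\mathcal D}$. Hence $|\mathbf X(t+\tau)-e^{\tau\mathsf M}\mathbf X(t)|\le c\sqrt{I(t)}$ for $0\le\tau\le1$, and so

$$\sum_nh_n(t)^2+\int_0^1|\mathsf L^{1/2}e^{\tau\mathsf M}\mathbf X(t)|^2d\tau\le cI(t).$$

The integral is a nonnegative quadratic form in $\mathbf X(t)$, and by analyticity in $\tau$ its kernel is $\mathcal Y$. Orthogonal projection onto $\mathcal Y$ therefore moves $\mathbf X(t)$ by $O(\sqrt I)$, and it leaves the $\mathbf w_n$ unchanged. For large $t$, rescaling each $\mathbf w_n$ by a factor $1+O(\sqrt I)$ then produces a point of $\mathcal M$. Thus, for some $c_0>0$ and all large $t$,

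$$\phi(t)\le c_0I(t)\to0. \tag{D1}$$

Next, take a point of $\mathcal M$ nearest to $\mathbf X(t)$ and evolve it by the free rotation. Call the result $\bar{\mathbf X}$, and put $\psi=|\mathbf X-\bar{\mathbf X}|^2$. Using $\mathsf L\bar{\mathbf X}=0$ and $2\mathbf x_n\cdot(\mathbf x_n-\bar{\mathbf x}_n)=|\mathbf x_n-\bar{\mathbf x}_n|^2-h_n$, we get

$$\dot\psi=\sum_nh_n|\mathbf x_n-\bar{\mathbf x}_n|^2-\sum_nh_n^2-2\mathbf X^T\mathsf L\mathbf X\le\tfrac12\psi^2-\tfrac12\mathcal D .$$

Once $\phi(t)\le1$, this gives $\psi\le2\phi(t)$ on $[t,t+1]$. Together with Eq. (D1), it yields

$$\phi(t+1)\le\phi(t)+2\phi(t)^2-\tfrac12I(t)\le\Big(1+2\phi(t)-\frac1{2c_0}\Big)\phi(t).$$

Since $\phi\to0$, it decays exponentially. So does $\mathcal D\le c\phi$, and hence so does the derivative of $e^{-t\mathsf M}\mathbf X(t)$. Therefore $e^{-t\mathsf M}\mathbf X(t)$ converges exponentially to a point $(\boldsymbol\xi_n)\in\mathcal M$.

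On a connected graph, membership in $\mathcal Y$ means that all the signals $\mathsf Ee^{t\mathsf M_n}\boldsymbol\xi_n$ coincide. Finally, Eq. (12) shows that $e^{-t\mathsf M_n}\mathbf w_n(t)$ is a positive multiple of $\mathbf w_n(0)$, and its length is bounded away from zero. ∎
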